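# QUANTUM FLUCTUATIONS IN EQUILIBRIUM WITHOUT CLUSTERING

Claude

*Autonomous unpublished manuscript*

We consider a quantum spin system on $\mathbb Z^d$ with a finite-range interaction, in an ergodic equilibrium state at an arbitrary positive temperature. The known quantum central limit theorems for such states require quantitative decay of correlations. We show that none is needed for time derivatives of observables: their fluctuations always converge to a thermal free Bose field. For general observables, the fluctuations either escape to infinity or are asymptotically this Bose field plus an independent, time-independent classical field. We deduce that an interacting environment acts on a small system as a bath of harmonic oscillators together with a static random field. An example shows that the static field need not be Gaussian.

**1. Introduction.** Let $\mathcal A$ be the algebra of observables of a quantum spin system on $\mathbb Z^d$, with translations $\tau_x$. Let $\alpha_t$ be the dynamics of a translation-invariant, finite-range interaction, and let $\delta$ be its generator. Fix a translation-ergodic equilibrium (KMS) state $\omega$ at inverse temperature $0<\beta<\infty$. The fluctuation operator of a self-adjoint observable $A$ is

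$$F_N(A)=N^{-d/2}\sum_{x\in\{1,\dots,N\}^d}(\tau_xA-\omega(A)).$$

By the ergodic theorem, $[F_N(A),F_N(B)]$ converges to a number $i\sigma(A,B)$, so in the limit these operators obey the canonical commutation relations. The fluctuations are called normal if their limiting state is Gaussian, that is, if

$$\omega(e^{iF_N(A_1)}\cdots e^{iF_N(A_m)})\to\exp\Big(-\frac12 s(A_1+\dots+A_m)-\frac i2\sum_{j<l}\sigma(A_j,A_l)\Big)\tag{1.1}$$

for a quadratic form $s$.

Following work of Hepp and Lieb [11] on mean-field models, a general theory of (1.1) was developed by Goderis, Verbeure and Vets [8, 9, 10], and extended to nonzero wave vectors by Michoel, Momont and Verbeure [14]. It assumes that correlations decay at a sufficient rate. Requardt [18] obtained normal fluctuations from the integrability of all truncated correlation functions. Matsui [13] proved (1.1), including its time-dependent version, for spin chains. Netočný and Redig [17] proved a central limit theorem at high temperature, and Cramer et al. [4] recently gave Berry–Esseen bounds under decay of correlations. Hypotheses of this kind fail at critical points and when a continuous symmetry is broken. For most interacting models with $d\ge2$, they are not known outside perturbative regimes.

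The same obstacle arises in the theory of open systems. Feynman and Vernon [7] and Caldeira and Leggett [2] argued that a macroscopic environment, each part of which is only weakly perturbed, can be replaced by harmonic oscillators. Fantechi and Merkli [6] proved this for environments made of independent components; see also Damezin et al. [5]. To our knowledge, it has remained open what survives of this principle, or of (1.1), for an interacting system at a general temperature.

We answer this question for all finite-range interactions, all dimensions and all positive temperatures. Theorem 3.7 shows that (1.1) always holds when the $A_j$ are time derivatives. This includes the increments $\alpha_tA-A$ of every local observable, even the order parameter at a critical point. For general $A$, the theorem gives a variance $s(A)\in[0,\infty]$, computed from commutators alone. If $s(A)=\infty$, the law of $F_N(A)$ escapes to infinity. Otherwise, asymptotically,

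$$F_N(\alpha_tA)\approx\phi_A(t)+\xi_A,\tag{1.2}$$

where $\phi$ is a free Bose field at inverse temperature $\beta$, and $\xi$ is an independent classical field that does not depend on $t$. Thus every failure of normality is classical and static.

In Section 4 we use this to prove the oscillator-bath principle, corrected by a static random field (Theorem 4.1). Proposition 4.4 exhibits an ergodic equilibrium state in which $F_N(A)$ has variance one and $\xi_A$ is not Gaussian. So the second term in (1.2) cannot be removed, and (1.1) is false for general observables.

The proof uses the KMS condition in place of mixing. The fluctuation–dissipation relation (see Naudts, Verbeure and Weder [16]) turns the anticommutator of a time derivative with an arbitrary operator into a commutator. We apply it with that operator equal to $e^{iF_N(B)}$. The commutator is then governed by a spatial average, for which the ergodic theorem suffices. The result is the differential equation for a Gaussian characteristic function, as in the method of Stein [20] and Tikhomirov [21].

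Two earlier results have a similar form. Comets and Janžura [3] proved a central limit theorem without mixing for conditionally centered classical fields. Rocca, Sirugue and Testard [19] showed that equilibrium states of free bosons are Gaussian up to zero modes. We use neither result.

We do not treat ground states, and we do not identify the law of $\xi$. In particular, we do not claim a central limit theorem for conserved quantities such as the energy.

**2. The commutators of $F_N$.** Let $|x|$ be the maximum norm, and let $E_r$ be the normalized partial trace onto the observables in the cube $\{|x|\le r\}$. Define

$$\|A\|_p=\|A\|+\sup_{r\in\{0,1,\dots\}}(1+r)^p\|A-E_rA\|.$$

Let $\mathcal S$ be the Fréchet space of those $A\in\mathcal A$ for which all these norms are finite, and let $\mathcal V$ be its self-adjoint part. We write $\{X,Y\}=XY+YX$ and $\|X\|_\omega=\omega(X^*X)^{1/2}$. Constants $C$ may change from line to line.

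LEMMA 2.1. *The generator $\delta$ maps $\mathcal S$ continuously into itself. For $A\in\mathcal S$, the map $t\mapsto\alpha_tA$ is smooth with values in $\mathcal S$, and*

$$\|\alpha_tA\|_p\le C_p(1+|t|)^p\|A\|_p.\tag{2.1}$$

PROOF. Write $A=E_0A+\sum_{r\ge1}(E_r-E_{r-1})A$. On observables in the cube of radius $r$, the generator has norm at most $C(1+r)^d$ and enlarges the support by a fixed amount. Since $\delta$ is closed, this proves the first claim.

The Lieb–Robinson bound [12, 15] gives a constant $v$ such that, for $B$ supported in the cube of radius $r$,

$$\|\alpha_tB-E_{2r}\alpha_tB\|\le C\|B\|(1+r)^de^{v|t|-r}.$$

Taking $B=E_rA$, we obtain, for $r\ge2v|t|$,

$$\|\alpha_tA-E_{2r}\alpha_tA\|\le2\|A-E_rA\|+C\|A\|(1+r)^de^{-r/2}.$$

For smaller $r$ the left side is at most $2\|A\|$. Also $\|X-E_{2r+1}X\|\le2\|X-E_{2r}X\|$ for every $X$. This proves (2.1). Smoothness follows by applying (2.1) to the integral remainder in Taylor's formula. □

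It costs nothing to allow general weights. From now on, $c_N:\mathbb Z^d\to\mathbb R$ is finitely supported, $\|c_N\|_2\le1$, $\varepsilon_N=\|c_N\|_\infty$, and

$$F_N(A)=\sum_xc_N(x)(\tau_xA-\omega(A)).$$

Since $\omega$ is stationary, $\alpha_tF_N(A)=F_N(\alpha_tA)$.

LEMMA 2.2. *Let $p=2d+1$. For $A,A',B\in\mathcal S$,*

$$\|[F_N(A),F_N(B)]\|\le\sum_y\|[A,\tau_yB]\|\le C\|A\|_p\|B\|_p,\tag{2.2}$$

$$\|[F_N(A'),[F_N(A),F_N(B)]]\|\le C\varepsilon_N\|A'\|_p\|A\|_p\|B\|_p.\tag{2.3}$$

PROOF. We have

$$[F_N(A),F_N(B)]=\sum_y\sum_xc_N(x)c_N(x+y)\,\tau_x[A,\tau_yB],\tag{2.4}$$

and $\sum_x|c_N(x)c_N(x+y)|\le1$. If $2r<|y|$, then $E_rA$ and $\tau_yE_rB$ commute. Hence $\|[A,\tau_yB]\|\le C\|A\|_p\|B\|_p(1+|y|)^{-p}$, which gives (2.2).

In the same way, the left side of (2.3) is at most $\varepsilon_N\sum_{y,z}\|[\tau_zA',[A,\tau_yB]]\|$. The double commutator vanishes if each of $A',A,B$ is replaced by its image under $E_r$ with $4r<\max(|y|,|z|)$. Its norm is therefore at most $C\|A'\|_p\|A\|_p\|B\|_p(1+|y|+|z|)^{-p}$, and this is summable over $\mathbb Z^{2d}$. □

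Let $X=F_N(A)$ and $Y=F_N(B)$, with $A,B\in\mathcal V$. Taylor's formula and (2.3) give

$$e^{irX}Ye^{-irX}=Y+ir[X,Y]+O(\varepsilon_N),\qquad|r|\le1.$$

Here and below, $O(\varepsilon_N)$ refers to the operator norm and is uniform on bounded subsets of $\mathcal V$. Consequently,

$$\int_0^1e^{irX}Ye^{i(1-r)X}\,dr=\Big(Y+\frac i2[X,Y]\Big)e^{iX}+O(\varepsilon_N)=\frac12\{e^{iX},Y\}+O(\varepsilon_N),\tag{2.5}$$

$$[e^{iX},Y]=ie^{iX}[X,Y]+O(\varepsilon_N).\tag{2.6}$$

We next put the fluctuation–dissipation relation in a form that preserves locality. Let $h$ be one of the two smooth even functions

$$h_1(\lambda)=\lambda\coth(\beta\lambda/2),\qquad h_2(\lambda)=-\lambda^{-1}\tanh(\beta\lambda/2).$$

The function $h(\lambda)/(1+\lambda^2)^2$ and all its derivatives are integrable. It is therefore equal to $\int f(t)e^{it\lambda}dt$, where $f$ is real, bounded and rapidly decreasing. By Lemma 2.1,

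$$h[X]=\int f(t)\,\alpha_t\big((1-\delta^2)^2X\big)\,dt$$

defines a continuous map of $\mathcal S$ into itself. This map preserves $\mathcal V$ and commutes with $\tau_x$, $\alpha_t$ and $F_N$. Set

$$MX=h_1[X],\qquad KX=\delta(h_2[X]).$$

LEMMA 2.3. *For all $X\in\mathcal S$ and $Y\in\mathcal A$,*

$$\omega(\{Y,\delta X\})=i\,\omega([Y,MX]),\tag{2.7}$$

$$\omega([Y,X])=i\,\omega(\{Y,KX\}).\tag{2.8}$$

PROOF. By the spectral theorem, there is a complex measure $\mu$ such that $\omega(Y\alpha_t(X))=\int e^{it\lambda}\mu(d\lambda)$. The KMS condition says that

$$\omega(\alpha_t(X)Y)=\int e^{it\lambda}e^{-\beta\lambda}\mu(d\lambda);$$

see [1, Section 5.3.1]. Replacing $X$ by $\delta X$, $MX$ or $KX$ multiplies $\mu$ by $i\lambda$, $h_1(\lambda)$ or $-i\tanh(\beta\lambda/2)$, respectively. Thus both sides of (2.7) equal $i\int\lambda(1+e^{-\beta\lambda})\,d\mu$, and both sides of (2.8) equal $\int(1-e^{-\beta\lambda})\,d\mu$. □

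**3. Main result.** The only information we need about the spatial correlations of $\omega$ is a law of large numbers.

ASSUMPTION 3.1. The state $\omega$ is a translation-invariant KMS state at inverse temperature $0<\beta<\infty$, and $\varepsilon_N\to0$. There are numbers $\gamma(y)$ such that, for every $y$ and every local $B$,

$$\Big\|\sum_xc_N(x)c_N(x+y)\,\tau_xB-\gamma(y)\omega(B)\Big\|_\omega\to0.\tag{3.1}$$

REMARK 3.2. For the uniform weights of the introduction and an ergodic $\omega$, (3.1) holds with $\gamma\equiv1$ by the mean ergodic theorem. Every translation-invariant KMS state is a mixture of ergodic KMS states [1], so this covers all homogeneous phases. Periodic phases are covered by enlarging the unit cell.

If $\omega$ is an extremal KMS state, its correlations tend to zero, with no rate [1]. Then (3.1) holds whenever $\varepsilon_N\to0$ and the sums $\sum_xc_N(x)c_N(x+y)$ converge. Indeed, the coefficients in (3.1) have $\ell^1$ norm at most $1$ and $\ell^2$ norm at most $\varepsilon_N$. This includes plane waves of every wave vector.

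Assumption 3.1 is in force from now on. Let $\mathcal D=\delta(\mathcal V)$ be the space of time derivatives. It contains $\alpha_tA-A=\delta\int_0^t\alpha_rA\,dr$ for every $A\in\mathcal V$. For $A,B\in\mathcal V$ and $D=\delta Z\in\mathcal D$, define

$$\sigma(A,B)=-i\sum_y\gamma(y)\,\omega([A,\tau_yB]),\qquad s(A,D)=-\tfrac12\sigma(A,MZ).$$

LEMMA 3.3. *For $A,B\in\mathcal V$ and $D\in\mathcal D$,*

$$\|[F_N(A),F_N(B)]-i\sigma(A,B)\|_\omega\to0,\tag{3.2}$$

$$\tfrac12\omega(\{F_N(A),F_N(D)\})\to s(A,D),\tag{3.3}$$

$$\sigma(A,B)=2s(A,KB).\tag{3.4}$$

*In particular, $s(A,D)$ does not depend on the choice of $Z$. Both forms are real and invariant under $\alpha_t$. The form $\sigma$ is continuous and antisymmetric, and $s$ is symmetric and nonnegative on $\mathcal D\times\mathcal D$.*

PROOF. By density, (3.1) holds for all $B\in\mathcal A$. Apply it to each term of the sum over $y$ in (2.4). Dominated convergence, justified by (2.2), gives (3.2). Now (3.3) follows from (2.7) with $X=F_N(Z)$ and $Y=F_N(A)$. Since $KB\in\mathcal D$, (3.4) follows from (2.8) and (3.3). Continuity of $\sigma$ follows from (2.2), and the remaining properties are inherited from finite $N$. □

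The next lemma is a time-ordered version of the approximate Weyl relations of [8, 10].

LEMMA 3.4. *Let $a:[0,T]\to\mathcal V$ be piecewise continuous, and put*

$$b(t)=\int_0^ta(r)\,dr,\qquad\theta(t)=\frac12\int_0^t\sigma(b(r),a(r))\,dr.$$

*Let $W_N$ solve $W_N'=iF_N(a(t))W_N$ with $W_N(0)=1$. Then*

$$\|W_N(T)-e^{i\theta(T)}e^{iF_N(b(T))}\|_\omega\to0.$$

PROOF. Let $V_N(t)=e^{iF_N(b(t))}$ and

$$R_N(t)=[F_N(b(t)),F_N(a(t))]-i\sigma(b(t),a(t)).$$

Duhamel's formula and the first equality in (2.5) give

$$(e^{i\theta}W_N^*V_N)'=-\tfrac12e^{i\theta}W_N^*R_NV_N+O(\varepsilon_N).$$

By (2.3), $\|[R_N,V_N]\|\le\|[R_N,F_N(b)]\|=O(\varepsilon_N)$. Left multiplication by a unitary preserves $\|\cdot\|_\omega$. Hence the norm in the statement is at most

$$\frac12\int_0^T\|R_N(t)\|_\omega\,dt+O(\varepsilon_N).$$

This tends to zero by (2.2), (3.2) and dominated convergence. □

Write $\chi_N(A)=\omega(e^{iF_N(A)})$. The following proposition is the main step. It makes no assumption on the size of $F_N(B)$.

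PROPOSITION 3.5. *For $B\in\mathcal V$ and $D\in\mathcal D$,*

$$\chi_N(B+D)-e^{-s(B,D)-s(D,D)/2}\chi_N(B)\to0.\tag{3.5}$$

*The convergence is uniform when $B$ and $D$ range over bounded subsets of finite-dimensional subspaces.*

PROOF. Write $D=\delta Z$. For $0\le t\le1$, let $X=F_N(B+tD)$ and $\varphi(t)=\omega(e^{iX})$. By Duhamel's formula and (2.5),

$$\varphi'(t)=\tfrac i2\,\omega(\{e^{iX},\delta F_N(Z)\})+O(\varepsilon_N).$$

Apply (2.7), and then (2.6), to obtain

$$\varphi'(t)=-\tfrac12\,\omega([e^{iX},F_N(MZ)])+O(\varepsilon_N)=-\tfrac i2\,\omega\big(e^{iX}[X,F_N(MZ)]\big)+O(\varepsilon_N).$$

By the Cauchy–Schwarz inequality, replacing the last commutator by $i\sigma(B+tD,MZ)$ causes an error of at most

$$\|[F_N(B+tD),F_N(MZ)]-i\sigma(B+tD,MZ)\|_\omega.$$

By (3.2) and bilinearity, this tends to zero uniformly in $t$. It does so uniformly on the stated sets as well, since on a finite-dimensional subspace we may choose $Z$ to depend linearly on $D$. Therefore

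$$\varphi'(t)=-s(B+tD,D)\varphi(t)+o(1).$$

Integrating this linear equation from $0$ to $1$ gives (3.5). □

We now extend the variance from $\mathcal D$ to all of $\mathcal V$ by setting

$$s(A)=\sup_{D\in\mathcal D}\big(2s(A,D)-s(D,D)\big)\in[0,\infty],\qquad\mathcal V_0=\{A\in\mathcal V:s(A)<\infty\}.\tag{3.6}$$

Let $\mathcal H$ be the real Hilbert space obtained from $(\mathcal D,s)$ by dividing out the null vectors and completing. Then $s(A)$ is the squared norm of the functional $s(A,\cdot)$ on $\mathcal D$. So $\mathcal V_0$ is a linear space containing $\mathcal D$, and each $A\in\mathcal V_0$ is represented by a vector $PA\in\mathcal H$. The formula $s(A,B)=\langle PA,PB\rangle$ extends $s$ to $\mathcal V_0\times\mathcal V_0$, with $s(A)=s(A,A)$. Since $P\mathcal D$ is dense in $\mathcal H$,

$$\inf_{D\in\mathcal D}s(A-D)=0\qquad\text{for }A\in\mathcal V_0.\tag{3.7}$$

LEMMA 3.6. *For $A,B\in\mathcal V_0$,*

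$$\sigma(A,B)^2\le4s(A)s(B).\tag{3.8}$$

*Moreover, there is a finite positive measure $m_A$ on $[0,\infty)$ such that*

$$s(A,\alpha_tA)=\int\cos(\lambda t)\,m_A(d\lambda),\qquad\sigma(A,\alpha_tA)=2\int\tanh(\beta\lambda/2)\sin(\lambda t)\,m_A(d\lambda).\tag{3.9}$$

PROOF. The map $Z\mapsto P\delta Z$ is continuous from $\mathcal V$ to $\mathcal H$, because its squared norm is $-\frac12\sigma(\delta Z,MZ)$. Hence $\alpha_t$ induces a strongly continuous orthogonal group on $\mathcal H$. Write this group as $e^{itL}$ on the complexification. By invariance of $s$, we have $P\alpha_tA=e^{itL}PA$ for $A\in\mathcal V_0$.

The map $K$ is built from derivatives and integrals of $\alpha_t$ that converge in $\mathcal S$. Therefore $PKD=\widehat KPD$ for $D\in\mathcal D$, where $\widehat K=-i\tanh(\beta L/2)$ is a skew-adjoint contraction of $\mathcal H$. For $B\in\mathcal V_0$ and $D\in\mathcal D$, (3.4) and the antisymmetry of $\sigma$ give

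$$\langle PD,PKB\rangle=\tfrac12\sigma(D,B)=-s(B,KD)=\langle PD,\widehat KPB\rangle.$$

Thus $PKB=\widehat KPB$, and by (3.4) again,

$$\sigma(A,B)=2\langle PA,\widehat KPB\rangle.$$

This gives (3.8). It also gives (3.9), with $m_A$ the image under $\lambda\mapsto|\lambda|$ of the spectral measure of $PA$. That spectral measure is symmetric because the group is real. □

By (3.8), $e^{-s(A)/2}$ is the generating function of a quasi-free state on the Weyl algebra over $(\mathcal V_0,\sigma)$. By (3.9), its two-point function is that of a free Bose field at inverse temperature $\beta$. This is the field $\phi$ in (1.2).

THEOREM 3.7. *Let Assumption 3.1 hold.*

(i) *For all $A_1,\dots,A_m\in\mathcal V$,*

$$\omega(e^{iF_N(A_1)}\cdots e^{iF_N(A_m)})-e^{-\frac i2\sum_{j<l}\sigma(A_j,A_l)}\chi_N(A_1+\dots+A_m)\to0.$$

*If $A_1+\dots+A_m\in\mathcal D$, and in particular if every $A_j\in\mathcal D$, then (1.1) holds.*

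(ii) *If $s(A)=\infty$, then $\chi_N(uA)\to0$ for every $u\ne0$.*

(iii) *Every pointwise limit point $\chi$ of $\{\chi_N\}$ has the form*

$$\chi(A)=e^{-s(A)/2}\chi_0(A),\qquad A\in\mathcal V_0,$$

*where $\chi_0$ is a positive definite function on the additive group $\mathcal V_0$, with $\chi_0(0)=1$ and $\chi_0(A+D)=\chi_0(A)$ for all $D\in\mathcal D$.*

(iv) *If $s(A)<\infty$, there are probability measures $\nu_N$ on $\mathbb R$ such that, for all $u\in\mathbb R$ and $D\in\mathcal D$,*

$$\chi_N(uA+D)-e^{-s(uA+D)/2}\int e^{iu\xi}\,\nu_N(d\xi)\to0.$$

By Bochner's theorem, $\chi_0$ is the Fourier transform of a probability measure on the characters of the discrete group $\mathcal V_0/\mathcal D$. It therefore describes a classical random field. This field is static because $\alpha_tA-A\in\mathcal D$. Parts (iii) and (iv) are the precise meaning of (1.2).

PROOF. For (i), apply Lemma 3.4 to the function $a$ that takes the values $A_m,\dots,A_1$ on successive unit intervals. The second assertion then follows from (3.5) with $B=0$.

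For (ii), take $B=A-D$ in (3.5). This gives

$$\limsup_N|\chi_N(A)|\le e^{-s(A,D)+s(D,D)/2}$$

for every $D\in\mathcal D$. By (3.6), the left side is at most $e^{-s(A)/2}$. Now replace $A$ by $uA$.

For the remaining parts, note that when $B\in\mathcal V_0$, (3.5) reads

$$e^{s(B+D)/2}\chi_N(B+D)-e^{s(B)/2}\chi_N(B)\to0.\tag{3.10}$$

Hence $\chi_0=e^{s/2}\chi$ is invariant under $\mathcal D$. To see that it is positive definite, fix $A_1,\dots,A_m\in\mathcal V_0$ and let $B_j=A_j-D_j$ with $D_j\in\mathcal D$. The matrix with entries $\omega(e^{-iF_N(B_j)}e^{iF_N(B_l)})$ is positive semidefinite. By (i), so is the matrix with entries

$$e^{i\sigma(B_j,B_l)/2}\,e^{-s(B_l-B_j)/2}\,\chi_0(A_l-A_j).$$

By (3.7), we may choose the $D_j$ so that each $s(B_j)$ is arbitrarily small. By (3.8), the first two factors then tend to $1$. This proves (iii).

For (iv), choose $D_n\in\mathcal D$ with $s(A-D_n)\to0$. For each fixed $n$, the uniform form of (3.10) gives

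$$\sup_{|u|\le n}\Big|e^{u^2s(A)/2}\chi_N(uA)-e^{u^2s(A-D_n)/2}\chi_N(u(A-D_n))\Big|\to0.$$

Let $n=n(N)\to\infty$ so slowly that this supremum still tends to zero. Let $\nu_N$ be the law of $F_N(A-D_{n(N)})$ in the state $\omega$. This proves (iv) for $D=0$. The general case follows from (3.10) with $B=uA$. □

COROLLARY 3.8. *Let $A\in\mathcal V$.*

(a) *We have $\liminf_N\omega(F_N(A)^2)\ge s(A)$. If $\omega(F_N(A)^2)\to s(A)<\infty$, then the law of $F_N(A)$ converges to the centered normal law with variance $s(A)$.*

(b) *If $\kappa_N\to0$ and $D\in\mathcal D$, then*

$$\omega(e^{i\kappa_NF_N(A)}e^{iF_N(D)})-e^{-s(D)/2}\omega(e^{i\kappa_NF_N(A)})\to0.$$

Part (a) is a criterion for the central limit theorem that involves only two-point functions. Part (b) says that anomalously large fluctuations, such as those of a critical order parameter, are asymptotically independent of the fluctuations of time derivatives.

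PROOF. By (3.3),

$$0\le\|F_N(A-D)\|_\omega^2=\omega(F_N(A)^2)-2s(A,D)+s(D,D)+o(1),$$

which gives the inequality in (a). Under the further hypothesis, the right side converges to $s(A-D)$, so that

$$\limsup_N|\chi_N(u(A-D))-1|\le|u|\,s(A-D)^{1/2}.$$

Now use (3.7) and (3.10).

For (b), use $\|e^{iX}e^{iY}-e^{i(X+Y)}\|\le\frac12\|[X,Y]\|$, valid for self-adjoint $X,Y$, together with (2.2). Then apply the uniform form of (3.5) with $B=\kappa_NA$. □

**4. Examples.**

4.1. *Interacting environments.* Consider a finite-dimensional system with Hamiltonian $H_0$ and initial density matrix $\rho$. Couple it to the spin system through $G\otimes F_N(A)$, where $A\in\mathcal V$ and $G=\sum_gg\,\Pi_g$ is self-adjoint with spectral projections $\Pi_g$. In the interaction picture of the environment, the propagator solves

$$iU_N'=\big(H_0\otimes1+G\otimes F_N(\alpha_tA)\big)U_N,\qquad U_N(0)=1.\tag{4.1}$$

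The reduced density matrix $\rho_N(t)$ is defined by

$$\operatorname{tr}(\rho_N(t)O)=(\rho\otimes\omega)\big(U_N(t)^*(O\otimes1)U_N(t)\big).$$

If $s(A)<\infty$, let $J(d\lambda)=\tanh(\beta\lambda/2)\,m_A(d\lambda)$ on $(0,\infty)$. By (3.9), $J$ is determined by the linear response function $\sigma(A,\alpha_tA)$. Let $\phi(t)$ be the coupling operator of a bath of harmonic oscillators with spectral density $J$ at inverse temperature $\beta$. That is, $\phi$ is a centered quasi-free Bose field with

$$\langle\phi(0)\phi(t)\rangle=\int\big(\coth(\beta\lambda/2)\cos\lambda t+i\sin\lambda t\big)\,J(d\lambda).\tag{4.2}$$

For $\xi\in\mathbb R$, let $\rho^\xi(t)$ be the reduced density matrix obtained by replacing $F_N(\alpha_tA)$ in (4.1) with $\phi(t)+\xi$. As usual, this dynamics is given by its Dyson series in the bounded term $H_0$.

THEOREM 4.1. *Let Assumption 3.1 hold. If $s(A)<\infty$, there are probability measures $\tilde\nu_N$ on $\mathbb R$, not depending on $H_0$, $G$, $\rho$ or $t$, such that for every $t\ge0$,*

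$$\rho_N(t)-\int\rho^\xi(t)\,\tilde\nu_N(d\xi)\to0.$$

*If $s(A)=\infty$, then for every $t>0$,*

$$\rho_N(t)\to\sum_ge^{-it\Pi_gH_0\Pi_g}\,\Pi_g\rho\,\Pi_g\,e^{it\Pi_gH_0\Pi_g}.$$

The second limit is the dynamics produced by an infinitely strong static field.

PROOF. We use the path expansion of Feynman and Vernon [7]. The Dyson series in $H_0$ is

$$U_N(t)=\sum_{k\ge0}(-i)^k\sum_{g_0,\dots,g_k}\int_{0<t_1<\dots<t_k<t}\Pi_{g_k}H_0\Pi_{g_{k-1}}\cdots H_0\Pi_{g_0}\otimes U_N^q\;dt_1\cdots dt_k.$$

Here $q$ is the step function with values $g_0,\dots,g_k$ and break points $t_1,\dots,t_k$. The unitary $U_N^q$ is the value at time $t$ of the solution of $iU'(r)=q(r)F_N(\alpha_rA)U(r)$ with $U(0)=1$.

Abbreviate the series as $\int\Gamma(dq)\otimes U_N^q$. The matrix-valued measure $\Gamma$ has finite total variation and does not depend on $N$. Then

$$\rho_N(t)=\iint I_N(q,q')\,\Gamma(dq)\,\rho\,\Gamma(dq')^*,\qquad I_N(q,q')=\omega\big((U_N^{q'})^*U_N^q\big).\tag{4.3}$$

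The same formula gives $\rho^\xi(t)$, with the corresponding functional $I^\xi$. Both functionals are bounded by $1$, so it suffices to compare them pointwise.

The operator $(U_N^{q'})^*U_N^q$ equals $W_N(2t)$ in Lemma 3.4, with

$$a(r)=-q(r)\alpha_rA,\qquad a(t+r)=q'(t-r)\alpha_{t-r}A,\qquad0<r<t.$$

Put $f=q'-q$, $u=\int_0^tf(r)\,dr$ and $b=\int_0^tf(r)\alpha_rA\,dr$. Then $b-uA\in\mathcal D$, and the lemma gives

$$I_N(q,q')-e^{i\theta}\chi_N(b)\to0,\tag{4.4}$$

where $\theta$ depends only on $q$, $q'$ and the function $r\mapsto\sigma(A,\alpha_rA)$.

Suppose that $s(A)<\infty$. By (3.9) and (4.2), $[\phi(0),\phi(r)]=i\sigma(A,\alpha_rA)$. The Weyl relations therefore give the same phase $\theta$ for the oscillator bath, and

$$I^\xi(q,q')=e^{i\theta}e^{iu\xi}\exp\Big(-\frac12\Big\langle\Big(\int_0^tf(r)\phi(r)\,dr\Big)^2\Big\rangle\Big).$$

Since $Pb=\int_0^tf(r)e^{irL}PA\,dr$, (3.9) and (4.2) show that the variance in this formula is $s(b)-m_A(\{0\})u^2$.

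Let $\tilde\nu_N$ be the convolution of the measure $\nu_N$ of Theorem 3.7(iv) with the centered normal law of variance $m_A(\{0\})$. Then (4.4) and Theorem 3.7(iv) give $I_N-\int I^\xi\,\tilde\nu_N(d\xi)\to0$ pointwise. The first claim follows by dominated convergence.

Suppose now that $s(A)=\infty$. If $u\ne0$, then $s(b)=\infty$, so $I_N(q,q')\to0$ by (4.4) and Theorem 3.7(ii). For fixed sequences of values of $q$ and $q'$, the number $u$ is an affine function of the break points. It vanishes on a set of positive measure only if $q\equiv q'\equiv g$ for some $g$, and then $I_N=1$. The paths $q\equiv g$ have total $\Gamma$-measure $e^{-it\Pi_gH_0\Pi_g}\Pi_g$. Substituting into (4.3) proves the second claim. □

In the remaining examples we use the uniform weights of the introduction, and $S^1_x,S^2_x,S^3_x$ are the Pauli matrices at $x$.

4.2. *The Ising model in a transverse field.* Consider the formal Hamiltonian

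$$-\sum_{\langle xy\rangle}S^3_xS^3_y-h\sum_xS^1_x,\qquad h\ne0.$$

PROPOSITION 4.2. *In every dimension, at every $0<\beta<\infty$ and in every ergodic KMS state, the law of $F_N(S^2_0)$ converges to a nondegenerate normal law.*

PROOF. Since $\delta S^3_0=-2hS^2_0$, we have $S^2_0\in\mathcal D$, and convergence follows from Theorem 3.7(i).

Suppose that $s(S^2_0)=0$. By (3.4) and the Cauchy–Schwarz inequality on $\mathcal D$, we would have $2\omega(S^1_0)=\sigma(S^2_0,S^3_0)=0$, and hence $\omega([S^3_0,\delta S^3_0])=0$. Let $\mu$ be the positive measure in the proof of Lemma 2.3 with $X=Y=S^3_0$. The last identity says that $\int\lambda(1-e^{-\beta\lambda})\,d\mu=0$, so $\mu$ is concentrated at zero. This contradicts $\int\lambda^2\,d\mu=\omega((\delta S^3_0)^2)=4h^2$. □

In particular, the conclusion holds at thermal critical points. By Corollary 3.8(b), the limit is independent of any anomalous scaling limit of the magnetization.

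4.3. *Broken continuous symmetry.* Let $R$ be a self-adjoint single-site observable such that $\sum_y\tau_yR$ commutes with every term of the interaction. Let $\partial=i\sum_y[\tau_yR,\cdot\,]$ be the generator of this symmetry. Bogoliubov's inequality forces the variance of $F_N(A)$ to diverge when $\omega(\partial A)\ne0$. The next result shows that the whole distribution escapes, so that the second case of Theorem 4.1 applies.

PROPOSITION 4.3. *If $\omega$ is ergodic, $A\in\mathcal V$ and $\omega(\partial A)\ne0$, then $s(A)=\infty$.*

PROOF. We have $\sigma(R,B)=-\omega(\partial B)$ for $B\in\mathcal V$. Since $\partial$ commutes with $\alpha_t$ and $\omega$ is stationary, $\sigma(R,\cdot)$ vanishes on $\mathcal D$. By (3.4),

$$s(KR,KR)=\tfrac12\sigma(KR,R)=0,\qquad s(A,KR)=\tfrac12\omega(\partial A)\ne0.$$

Taking arbitrary multiples of $KR$ in (3.6) completes the proof. □

4.4. *A non-Gaussian static field.* Let $d=3$, and place three spins at each site. For $j=1,2,3$, couple the third components of the spins of type $j$ by the nearest-neighbor Ising ferromagnetic interaction within each plane on which $x_j$ is constant. There are no other interactions.

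Take $\beta$ so large that the planar Ising model has spontaneous magnetization $m>0$. Put each plane of each type in its plus or minus phase, according to independent fair signs $\eta^j_n$, $n\in\mathbb Z$. For each choice of signs this gives a KMS state. The average $\omega$ of these states is therefore a KMS state, and it is translation invariant.

For local $B$, we have $\omega(B^*\tau_xB)=|\omega(B)|^2$ once all three coordinates of $x$ are large, because $B$ and $\tau_xB$ then involve disjoint sets of planes. Such $x$ have density one, so $\omega$ is ergodic. Let $A$ be the product of the third components of the three spins at the origin.

PROPOSITION 4.4. *In this state, $s(A)=0$ and $\omega(F_N(A)^2)=1$ for all $N$, but no weak limit point of the laws of $F_N(A)$ is normal.*

PROOF. We have $\delta A=0$. By stationarity, $\omega(\{F_N(A),\delta F_N(Z)\})=0$ for all $Z\in\mathcal V$, so $s(A)=0$.

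If $x_j\ne0$, the spins of type $j$ at $0$ and at $x$ are independent and centered. Hence the random variables $\tau_xA$ are centered and orthonormal, which gives the variance.

The conditional expectation of $F_N(A)$ given the signs is

$$m^3\prod_{j=1}^3\Big(N^{-1/2}\sum_{n=1}^N\eta^j_n\Big).$$

This converges in law to $m^3\zeta_1\zeta_2\zeta_3$, where the $\zeta_j$ are independent standard normal variables. Suppose that $F_N(A)$ converges in law to $\xi$ along a subsequence. Jensen's inequality and uniform integrability give

$$E(\xi-a)_+\ge E(m^3\zeta_1\zeta_2\zeta_3-a)_+$$

for every $a$. For large $a$, the right side is at least $e^{-Ca^{2/3}}$. Therefore $\xi$ is not normal. □

In this example $J=0$, and the whole effect of the environment in Theorem 4.1 comes from a non-Gaussian static field.
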